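\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\screw}{\mathrm{screw}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\fto}{\overset{\mathrm{flat}}{\to}}
\newcommand{\step}[2]{\par\smallskip\noindent\underline{\textit{Step #1:}} \textit{#2.}\ }
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

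\title[Stacking faults from a parity count]{Stacking faults from a parity count: a short proof of the $\Gamma$-limit for partial edge dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partial dislocations; Stacking faults; Lattice Green function; $\Gamma$-convergence.}
\subjclass[2020]{49J45, 74C05, 31C20}

\begin{document}

\begin{abstract}
Bach, Cicalese, Garroni, and Orlando showed that a lattice energy for partial edge dislocations $\Gamma$-converges, after renormalisation, to the sum of a core energy, a Coulomb interaction, and the length of horizontal stacking faults. We give a short proof of their theorem. The length enters the lower bound through the parity of the total slip along lattice columns. The recovery sequence is a single formula built from the Green function of $\Z^2$, and its optimality follows from the maximum principle.
\end{abstract}

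\maketitle
\tableofcontents

\section{Introduction}

A dislocation in a close-packed crystal can lower its elastic energy by splitting into partial dislocations. Between the partials the atomic layers are stacked in the wrong order, and this stacking fault carries an energy of its own. In a planar cross section the partials are points and the faults are lines, so a continuum limit has to account for defects of two different dimensions.

\smallskip
\textbf{Earlier work and goal of this paper.}
For screw dislocations, the passage from a lattice model in the spirit of~\cite{AO} to the continuum was carried out in~\cite{P07,ACP,ADGP14}. Fractional vortices joined by line defects appear in~\cite{BCDP,GMM}, and a non-local phase-field model for partial dislocations is studied in~\cite{GP}. Bach, Cicalese, Garroni, and Orlando~\cite{BCGO} introduced a lattice model for partial edge dislocations and computed its $\Gamma$-limit. Theirs is the only proof of this result that we know of, and our goal is to give a simpler one.

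\smallskip
\textbf{Setup of the model.}
Throughout, $\Omega\subset\R^2$ is a bounded, simply connected open set with Lipschitz boundary, $\alpha>0$, and $M$ is a positive integer. The energy of a horizontal displacement $u\colon\e\Z^2\to\R$ is
\begin{equation}\label{def:F}
\begin{split}
F_\e(u):={}&2\pi^2\sum_i|u(i+\e e_1)-u(i)|^2+2\pi^2\sum_i\dist^2\big(u(i+\e e_2)-u(i);\tfrac12\Z\big)\\
&+2\alpha\e\sum_i\dist^2\big(u(i+2\e e_2)-u(i);\Z\big)\,,
\end{split}
\end{equation}
where two points interact only if the segment between them lies in $\Omega$. Let $X(\Omega)$ be the set of finite integer combinations of Dirac masses in $\Omega$. Let $X_M(\Omega)$ consist of the measures $\sum_{h=1}^Md_h\delta_{x_h}$ with distinct $x_h\in\Omega$ and $d_h=\pm1$. For $\mu\in X(\Omega)$ put
\begin{equation}\label{def:Fmu}
\F_\e(\mu):=\inf\{F_\e(u)\colon\mu^\Omega_{2u}=\mu\}\,,
\end{equation}
where $\mu_{2u}^\Omega$ is the dislocation measure of $2u$ in $\Omega$ (see Section~\ref{sec:discrete}, and Remark~\ref{rem:boundary} for the cells that meet $\partial\Omega$).

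\smallskip
\textbf{Main result.}
The limit energy of $\mu\in X_M(\Omega)$ is
\[
\F(\mu):=\frac M4\gamma+\frac14\W(\mu,\Omega)+\alpha\LL(\mu,\Omega)\,.
\]
The core energy $\gamma$, the renormalised energy $\W$, and the minimal length $\LL$ of the stacking faults are recalled in Section~\ref{sec:continuum}. The following is~\cite[Theorem 1.1]{BCGO}.

\begin{theorem}\label{thm:main}
The following statements hold as $\e\to0$.
\begin{enumerate}[label=(\roman*)]
\item (Compactness) If $\F_\e(\mu_\e)\le\frac{M\pi}4|\log\e|+C$, then along a subsequence $\mu_\e\fto\mu\in X(\Omega)$ with $|\mu|(\Omega)\le M$. In case of equality, $\mu\in X_M(\Omega)$.
\item (Lower bound) If $\mu_\e\fto\mu\in X_M(\Omega)$, then
\[
\liminf_{\e\to0}\Big(\F_\e(\mu_\e)-\frac{M\pi}4|\log\e|\Big)\ge\F(\mu)\,.
\]
\item (Upper bound) Every $\mu\in X_M(\Omega)$ is the flat limit of measures $\mu_\e\in X_M(\Omega)$ with
\[
\limsup_{\e\to0}\Big(\F_\e(\mu_\e)-\frac{M\pi}4|\log\e|\Big)\le\F(\mu)\,.
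\]
\end{enumerate}
\end{theorem}

\textbf{Proof strategy and main contributions.}
We use two known results. The first is the compactness and lower bound for screw dislocations from~\cite{ADGP14}. It involves no stacking faults and is also the starting point of~\cite{BCGO}. The second is the classical expansion~\eqref{eq:G} of the Green function of $\Z^2$. No result of~\cite{BCGO} is used.

In~\cite{BCGO} the lower bound comes from a comparison with weak-membrane energies on four sublattices, compactness and lifting in $SBV$, and a structure theorem for the limiting jump sets. We stay on the lattice. The last sum in~\eqref{def:F} counts, up to a small error, the pairs of consecutive vertical bonds whose integer slips have an odd sum. By Stokes' formula the total slip along a column changes parity when the column passes a singularity, and this gives the term $\alpha\LL$.

The obstacle in the upper bound is that every dislocation emits a horizontal slip line. Even a short dipole hidden in a core may therefore create faults of macroscopic length. In~\cite{BCGO} this is overcome by the dipole-removal theorem of Garroni, Petrache, and Spadaro~\cite{GPS}, which rests on max-flow min-cut duality. The resulting cores are then shifted to the correct rows and glued to the far field. We instead add up translates of one explicit lattice dislocation. There are no dipoles, the rows are prescribed from the start, and nothing has to be glued. The explicit core is optimal because of an inequality for integer charges, Lemma~\ref{lem:charges}, whose proof takes a few lines. This step uses that the wells in~\eqref{def:F} are quadratic, whereas~\cite{GPS} covers general potentials.

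Several ingredients have precedents. Hudson~\cite{Hudson} constructed screw dislocations as discrete conjugates of lattice Green functions, and the underlying Coulomb-gas duality is classical~\cite{JKKN}. Lemma~\ref{lem:Z} follows the way dipoles are localised in~\cite[Section 2]{ADGP17}. In the language of~\cite{DL}, Lemma~\ref{lem:charges} says that the resistance metric of $\Z^2$ is hypermetric. It can also be derived from Kirchhoff's spanning-forest formula, and we claim no novelty for it. Our proof of it is a lattice form of Earnshaw's argument in electrostatics.

The proof of Theorem~\ref{thm:main} ends with Section~\ref{sec:proof}. Section~\ref{sec:fields} shows that the same tools give the finer result~\cite[Theorem 6.1]{BCGO} on the fields $\exp(2\pi\iota u)$.

\section{Set up for the discrete model}\label{sec:discrete}

\subsection{Discrete gradients and dislocation measures}
A point $i\in\e\Z^2$ labels the \emph{bonds} $[i,i+\e e_k]$, $k=1,2$, the \emph{long bond} $[i,i+2\e e_2]$, and the \emph{cell} $i+[0,\e]^2$. A field $\beta\colon\e\Z^2\to\R^2$ assigns the value $\beta_k(i)$ to the bond $[i,i+\e e_k]$. We denote by $\|\beta\|_A^2$ the sum of the squares of these values over the bonds contained in $A$. Set
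\begin{gather*}
D_k\phi(i):=\phi(i+\e e_k)-\phi(i)\,,\qquad\curl\beta:=D_1\beta_2-D_2\beta_1\,,\\
D^\perp\zeta(i):=\big(-D_2\zeta(i-\e e_2),\,D_1\zeta(i-\e e_1)\big)\,,\qquad\Delta\zeta(i):=\sum_{|j-i|=\e}\big(\zeta(j)-\zeta(i)\big)\,.
\end{gather*}
Then $\curl D\phi=0$ and $\curl D^\perp\zeta=\Delta\zeta$. The sum of $\curl\beta$ over the cells of a lattice rectangle is the circulation of $\beta$ along its boundary (Stokes' formula). For finitely supported $\zeta$,
\begin{equation}\label{eq:parts}
\sum\zeta\curl\beta=-\sum\beta\cdot D^\perp\zeta\,.
\end{equation}

Let $P_\Z(t):=\lceil t-\frac12\rceil$ be the nearest integer to $t$, and let $D^e\phi:=D\phi-P_\Z(D\phi)$, componentwise. The screw-dislocation energy and the dislocation measure of $\phi$ are
\[
F_\e^\screw(\phi,A):=2\pi^2\|D^e\phi\|_A^2\,,\qquad\mu_\phi:=\sum_i\curl D^e\phi(i)\,\delta_{i+\frac\e2(e_1+e_2)}\,.
\]
The weights of $\mu_\phi$ are integers. We write $\mu_\phi^A$ for the same sum over the cells contained in $A$. Flat convergence in an open set $U$ means convergence uniformly over all test functions $\zeta\in C_c^\infty(U)$ with $|\zeta|\le1$ and $|\nabla\zeta|\le1$.

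\begin{remark}\label{rem:boundary}
In~\cite{BCGO} the constraint in~\eqref{def:Fmu} is written with the restriction of $\mu_{2u}$ to $\Omega$, which is treated there as equivalent to $\mu_{2u}^\Omega$. The two differ only in cells that meet $\partial\Omega$. Our proofs of (ii) and (iii) apply verbatim to either choice.

In (i) the atoms in those cells have to be discarded, because the energy does not control them. For example, let $\Omega=(0,1)^2$, $2u(k\e,0)=k/3$ for $k\in\Z$, and $u=0$ elsewhere. Then $F_\e(u)=0$, but every third cell along the bottom side carries a unit atom at distance $\e/2$ from $\partial\Omega$. The restricted measures tend to zero in $\D'(\Omega)$, while their flat norms stay away from zero.
\end{remark}

\subsection{Slip, strain, and faulted bonds}
The \emph{slip} $p$ and the \emph{strain} $\beta$ of a displacement $u$ are defined by
\begin{equation}\label{def:slip}
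p:=P_\Z\big(D_2(2u)\big)\,,\qquad D(2u)=\beta+pe_2\,,\qquad\text{so that}\quad\curl\beta=-D_1p\,.
\end{equation}
Let $T_\e(u)$ be the last term in~\eqref{def:F} and let $E_\e(u,A):=2\pi^2\|\beta\|_A^2$. Then
\begin{equation}\label{eq:split}
F_\e(u)=\tfrac14E_\e(u,\Omega)+T_\e(u)\,,\qquad E_\e(u,A)\ge F_\e^\screw(2u,A)\,.
\end{equation}
The long bond $[i,i+2\e e_2]$ is \emph{faulted} if $p(i)+p(i+\e e_2)$ is odd. For $\tau\in\{0,1\}$, the rows at heights in $\e(2\Z+\tau)$ and the long bonds joining them are said to be of \emph{class} $\tau$. Let $N_\e^\tau(u,A)$ be the number of faulted long bonds of class $\tau$ contained in $A$, and put $N_\e(u):=N_\e^0(u,\Omega)+N_\e^1(u,\Omega)$.

\begin{lemma}\label{lem:count}
Suppose that $E_\e(u_\e,\Omega)\le C|\log\e|$ and that one of the sequences $T_\e(u_\e)$, $\e N_\e(u_\e)$ is bounded. Then $T_\e(u_\e)-\frac\alpha2\e N_\e(u_\e)\to0$.
\end{lemma}

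\begin{proof}
Let $q(i)=1$ if the long bond at $i$ is faulted and $q(i)=0$ otherwise. By~\eqref{def:slip}, and since $\dist(\cdot\,;\Z)$ is $1$-Lipschitz,
\[
\big|\dist\big(u(i+2\e e_2)-u(i);\Z\big)-\tfrac12q(i)\big|\le\tfrac12|\beta_2(i)|+\tfrac12|\beta_2(i+\e e_2)|\,.
\]
The triangle inequality in $\ell^2$ gives $\big|T_\e(u)^{1/2}-(\frac\alpha2\e N_\e(u))^{1/2}\big|\le\sqrt{2\alpha\e}\,\|\beta\|_\Omega$. For $u=u_\e$ the right-hand side tends to zero.
\end{proof}

\section{Set up for the continuum model}\label{sec:continuum}

Fix $\mu=\sum_{h=1}^Md_h\delta_{x_h}\in X_M(\Omega)$, and for small $\sigma>0$ let $\Omega^\sigma:=\Omega\setminus\bigcup_hB_\sigma(x_h)$. We write $(s,t)^\perp:=(-t,s)$ and denote by $\theta(x)\in[0,2\pi)$ the polar angle of $x\ne0$. Thus $\theta(\cdot-z)$ jumps across the half-line $\Pi^+(z):=\{z+se_1\colon s>0\}$, and on this half-line it equals its limit from above.

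\subsection{The renormalised energy}
Let $\Phi_\mu$ solve $\Delta\Phi_\mu=2\pi\mu$ in $\Omega$ with $\Phi_\mu=0$ on $\partial\Omega$. The renormalised energy of~\cite{BBH} is
\[
\W(\mu,\Omega):=\lim_{\sigma\to0}\Big(\frac12\int_{\Omega^\sigma}|\nabla\Phi_\mu|^2\dx-M\pi|\log\sigma|\Big)\,.
\]
In particular $\W(\pm\delta_x,B_r(x))=\pi\log r$. Define
\[
\vartheta(x):=\frac1{2\pi}\sum_hd_h\theta(x-x_h)\,,\qquad\xi(x):=\frac1{2\pi}\sum_hd_h\frac{(x-x_h)^\perp}{|x-x_h|^2}\,,
\]
and, for $g\in H^1_\loc(\Omega\setminus\supp\mu)$,
\[
W(g):=\lim_{\sigma\to0}\Big(2\pi^2\int_{\Omega^\sigma}|\xi+\nabla g|^2\dx-M\pi|\log\sigma|\Big)\,.
\]
The limit $W(0)$ is finite, since the mixed terms in $|\xi|^2$ are integrable. The $h$-th summand of $\xi$ is orthogonal to gradients on every annulus centred at $x_h$. Replacing it by zero in a small fixed ball around $x_h$, for each $h$, we get a bounded field $\tilde\xi$ such that
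\begin{equation}\label{eq:W}
W(g)=W(0)+2\pi^2\int_\Omega\big(|\nabla g|^2+2\tilde\xi\cdot\nabla g\big)\dx\,.
\end{equation}
Hence $W$ is continuous on $H^1(\Omega)$ and equals $+\infty$ elsewhere.

The function $\Phi_\mu-\sum_hd_h\log|\cdot-x_h|$ is harmonic and lies in $H^1(\Omega)$. As $\Omega$ is simply connected, it has a conjugate $2\pi g_\mu\in H^1(\Omega)$, and $2\pi(\xi+\nabla g_\mu)=(\nabla\Phi_\mu)^\perp$. Therefore $W(g_\mu)=\W(\mu,\Omega)$, and by density
\begin{equation}\label{eq:infW}
\inf\{W(g)\colon g\in C_c^\infty(\R^2)\}\le\W(\mu,\Omega)\,.
\end{equation}

\subsection{The core energy and the limit for screw dislocations}
Take $\e=1$ and let $U_r$ be the union of the cells contained in $B_r=B_r(0)$. Set
\begin{equation}\label{def:gamma}
\gamma(r):=\min\Big\{F_1^\screw(\phi,B_r)\colon\phi=\frac\theta{2\pi}\text{ on }\Z^2\cap\partial U_r\Big\}\,,\qquad\gamma:=\lim_{r\to\infty}\big(\gamma(r)-\pi\log r\big)\,.
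\end{equation}
The limit exists and is finite by~\cite[Theorem 4.1]{ADGP14}. We quote~\cite[Theorem 4.2(i)--(ii)]{ADGP14} in the form in which it is also used in~\cite{BCGO}.

\begin{theorem}\label{thm:screw}
Let $U\subset\R^2$ be a bounded open set with Lipschitz boundary, let $M$ be a positive integer, and let $\phi_\e\colon\e\Z^2\to\R$.
\begin{enumerate}[label=(\alph*)]
\item If $F_\e^\screw(\phi_\e,U)\le M\pi|\log\e|+C$, then along a subsequence $\mu_{\phi_\e}^U\fto\mu\in X(U)$ with $|\mu|(U)\le M$. In case of equality, $\mu\in X_M(U)$.
\item If $\mu_{\phi_\e}^U\fto\mu\in X_M(U)$, then
\[
\liminf_{\e\to0}\big(F_\e^\screw(\phi_\e,U)-M\pi|\log\e|\big)\ge M\gamma+\W(\mu,U)\,.
\]
\end{enumerate}
\end{theorem}

In (b) it is enough that $\mu_{\phi_\e}\to\mu$ in $\D'(U)$. Indeed, along any subsequence that obeys the energy bound, (a) upgrades this to flat convergence of $\mu_{\phi_\e}^U$.

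\subsection{The stacking fault energy}
A \emph{chord} is a connected component of the intersection of $\Omega$ with a horizontal line. The points $x_h$ cut the chords into open segments. By definition, $\LL(\mu,\Omega)$ is the least length of a union $S$ of such segments which, near each $x_h$, coincides with exactly one of the two horizontal half-lines issuing from $x_h$.

Chords without singularities can be left out of $S$. On any other chord $L$, number the segments $0,1,2,\dots$ from left to right. The condition says that $S$ contains either precisely the even-numbered segments or precisely the odd-numbered ones. If $\ell_0(L)$ and $\ell_1(L)$ are the total lengths of these two families, then
\begin{equation}\label{eq:L}
\LL(\mu,\Omega)=\sum_{L\cap\supp\mu\ne\emptyset}\min\{\ell_0(L),\ell_1(L)\}\,.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Proof of the compactness and the lower bound}
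In this subsection $u_\e$ has slip $p_\e$ and strain $\beta_\e$, and
\begin{equation}\label{eq:hyp}
F_\e(u_\e)\le\frac{M\pi}4|\log\e|+C\,,\qquad\mu_{2u_\e}\to\mu\in X_M(\Omega)\ \text{ in }\D'(\Omega)\,.
\end{equation}
By~\eqref{eq:split} and Theorem~\ref{thm:screw}(b), applied in $\Omega$ and in each ball $B_\sigma(x_h)$,
\begin{align}
\liminf_{\e\to0}\big(E_\e(u_\e,\Omega)-M\pi|\log\e|\big)&\ge M\gamma+\W(\mu,\Omega)\,,\label{eq:lb-global}\\
\liminf_{\e\to0}\big(E_\e(u_\e,B_\sigma(x_h))-\pi|\log\e|\big)&\ge\gamma-\pi|\log\sigma|\,.\label{eq:lb-local}
\end{align}
In view of~\eqref{eq:hyp}, the first estimate bounds $T_\e(u_\e)$, and the second bounds the strain outside the balls. With Lemma~\ref{lem:count} we obtain
\begin{equation}\label{eq:bounds}
T_\e(u_\e)=\frac\alpha2\e N_\e(u_\e)+o(1)\le C\,,\qquad\|\beta_\e\|_{\Omega^\sigma}\le C_\sigma\,.
\end{equation}

\begin{lemma}\label{lem:Z}
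After passing to a subsequence, there is a countable, relatively closed set $Z\subset\Omega$ containing $\supp\mu$ with the following property. If $K\subset\Omega\setminus Z$ is compact and $\e$ is small, then $D^e(2u_\e)=\beta_\e$ on the bonds in $K$, and $\curl\beta_\e=0$ on the cells in $K$.
\end{lemma}

\begin{proof}
By~\eqref{eq:bounds}, the strain has modulus at least $\frac14$ on at most $16C_\sigma^2$ bonds in $\Omega^\sigma$. Along a diagonal subsequence these bonds accumulate, as $\e\to0$, at only finitely many points of each $\Omega^\sigma$. Let $Z$ consist of these points and of $\supp\mu$. For small $\e$ the strain has modulus less than $\frac14$ on every bond in $K$. There it agrees with $D^e(2u_\e)$, and its curl is an integer of modulus less than $1$.
\end{proof}

\begin{proposition}\label{prop:parity}
Under~\eqref{eq:hyp} we have $\liminf_{\e\to0}\e N_\e^\tau(u_\e,\Omega)\ge\LL(\mu,\Omega)$ for $\tau=0,1$.
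\end{proposition}

\begin{proof}
Pass to a subsequence that realises the lower limit, and then apply Lemma~\ref{lem:Z}.

\step{1}{The total slip of a column}
Fix a small $\delta>0$. For each chord $L$ meeting $\supp\mu$ choose a thin rectangle $[s',s'']\times[a,b]\subset\Omega$ whose interior contains the singularities on $L$ and all of $L$ except for a length $\delta$. We can take these rectangles pairwise disjoint and, as $Z$ is countable, with boundaries that miss $Z$.

Consider one of them. Choose heights $a_\e\to a$ and $b_\e\to b$ in $\e(2\Z+\tau)$. For $s\in[s',s'']$ put $s_\e:=\e\lfloor s/\e\rfloor$ and
\[
P_\e(s):=\sum_{t\in\e\Z\cap[a_\e,b_\e)}p_\e(s_\e,t)\,.
\]
Group the terms in consecutive pairs. If $P_\e(s)$ is odd, then some pair has an odd sum, so the column $\{s_\e\}\times[a_\e,b_\e]$ contains a faulted long bond of class $\tau$.

\step{2}{The parity changes at each singularity}
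For all but countably many $s$, the boundary of $K(s):=[s',s]\times[a,b]$ misses $Z$. For small $\e$ we then have $\beta_\e=D^e(2u_\e)$ and $\mu_{2u_\e}=0$ in a fixed neighbourhood of this boundary. Sum the identity $-D_1p_\e=\curl\beta_\e$ over the cells of $[s'_\e,s_\e]\times[a_\e,b_\e]$. By Stokes' formula we may replace $\beta_\e$ by $D^e(2u_\e)$ in this sum, and so
\[
P_\e(s')-P_\e(s)=\mu_{2u_\e}(K(s))\to\mu(K(s))\,.
\]
The convergence follows by testing with a cut-off function that equals $1$ on $K(s)$ and varies only in that neighbourhood. All these numbers are integers. Hence $P_\e(s)=P_\e(s')-\mu(K(s))$ outside a set of $s$ whose measure tends to zero.

\step{3}{Conclusion}
Since $d_h=\pm1$, we have $\mu(K(s))\equiv k$ modulo $2$ when $s$ is the abscissa of a point in the $k$-th segment of $L$. Whatever the parity of $P_\e(s')$, it follows that
\[
\big|\{s\in[s',s'']\colon P_\e(s)\text{ is odd}\}\big|\ge\min\{\ell_0(L),\ell_1(L)\}-\delta-o(1)\,.
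\]
By Step 1, the left-hand side is at most $\e$ times the number of faulted long bonds of class $\tau$ in the corresponding columns. We sum over $L$, use~\eqref{eq:L}, and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
In (ii) we may assume that the lower limit is not $+\infty$ and pass to a subsequence that realises it. In both cases choose $u_\e$ admissible for $\F_\e(\mu_\e)$ with $F_\e(u_\e)\le\F_\e(\mu_\e)+\e$. As $F_\e^\screw(2u_\e,\Omega)\le4F_\e(u_\e)$, part (i) follows from Theorem~\ref{thm:screw}(a). In case (ii), \eqref{eq:hyp} holds. By~\eqref{eq:bounds} and Proposition~\ref{prop:parity}, $\liminf_\e T_\e(u_\e)\ge\alpha\LL(\mu,\Omega)$. Adding one quarter of~\eqref{eq:lb-global} gives the claim.
\end{proof}

\subsection{The core energy}
In this subsection $\e=1$. Let $G$ be one quarter of the potential kernel of the simple random walk on $\Z^2$. It is invariant under the symmetries of the square, and
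\begin{equation}\label{eq:G}
\Delta G=\delta_0\,,\qquad G(0)=0\,,\qquad G(i)=\frac1{2\pi}\log|i|+\kappa+O(|i|^{-2})\,.
\end{equation}
Here $2\pi\kappa=\gamma_{\mathrm E}+\frac32\log2$ and $\gamma_{\mathrm E}$ is Euler's constant; see~\cite[Section 4.4]{LL} and~\cite{FU}. The strain of the explicit dislocation is $\beta^*:=D^\perp G$. It satisfies
\begin{equation}\label{eq:beta*}
\curl\beta^*=\delta_0\,,\qquad\beta^*(i)=\frac{i^\perp}{2\pi|i|^2}+O(|i|^{-2})\,,\qquad|\beta^*_1|,|\beta_2^*|\le\frac14\,.
\end{equation}
The last bound follows from the maximum principle: $D_kG$ vanishes at infinity and is harmonic except at $0$ and $-e_k$, where it equals $\pm\frac14$.

The next lemma says that a single charge has the least Coulomb energy $-I$ among all integer configurations of total charge one.

\begin{lemma}\label{lem:charges}
If $m\colon\Z^2\to\Z$ has finite support and $\sum m=1$, then
\[
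I(m):=\sum_{i,j}m(i)m(j)G(i-j)\le0\,.
\]
\end{lemma}

\begin{proof}
We use induction on $\sum|m|$. If $m\ge0$, then $m$ is a single unit charge and $I(m)=0$. Otherwise pick $x$ with $m(x)<0$ and write $m=n-\delta_x$. For every $y\in\Z^2$,
\[
I(n-\delta_y)=I(n)-2(G*n)(y)\,.
\]
Since $\sum n=2$, the function $G*n$ tends to $+\infty$ at infinity. So it has a minimum point $y$ with a neighbour that is not a minimum point, and there $n(y)=\Delta(G*n)(y)>0$. Thus $\sum|n-\delta_y|=\sum|m|-2$, and $I(m)\le I(n-\delta_y)\le0$.
\end{proof}

\begin{proposition}\label{prop:core}
We have
\[
\limsup_{R\to\infty}\big(2\pi^2\|\beta^*\|_{B_R}^2-\pi\log R\big)\le2\pi^2\kappa\le\gamma\,.
\]
\end{proposition}

\begin{proof}
\step{1}{A truncated potential}
For $m$ as in Lemma~\ref{lem:charges} set
\[
\psi:=G*m\,,\qquad c_R:=\frac1{2\pi}\log R+\kappa\,,\qquad\zeta:=(c_R-\psi)^+\,.
\]
By~\eqref{eq:G}, $\psi(i)=c_{|i|}+O(|i|^{-1})$. Hence there is $C=C(m)$ such that, for large $R$, we have $\zeta=c_R-\psi$ in $B_{R-C}$, and $\zeta=0$ at both ends of every bond not contained in $B_{R+C-2}$. In particular $D^\perp\zeta$ is carried by the bonds in $B_{R+C}$. The map $t\mapsto(c_R-t)^+$ is non-increasing and $1$-Lipschitz, so~\eqref{eq:parts} gives
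\begin{equation}\label{eq:trunc}
\|D^\perp\zeta\|_{\R^2}^2\le-\sum D^\perp\psi\cdot D^\perp\zeta=\sum\zeta m=c_R-I(m)\,.
\end{equation}
For $m=\delta_0$ this yields $\|\beta^*\|_{B_{R-C}}^2\le c_R$, which proves the first inequality.

\step{2}{Comparison with a minimiser}
Let $r$ be large and let $\phi$ be a minimiser for $\gamma(r)$, redefined as $\theta/2\pi$ outside $U_r$. Put $\beta:=D^e\phi$ and $m:=\curl\beta$. Then $m$ is integer-valued and finitely supported, and $\sum m=1$ by Stokes' formula on a large square. From~\eqref{eq:parts} and~\eqref{eq:trunc},
\[
c_R-I(m)=-\sum\beta\cdot D^\perp\zeta\le\|\beta\|_{B_{R+C}}\big(c_R-I(m)\big)^{1/2}\,.
\]
By Lemma~\ref{lem:charges} it follows that $\|\beta\|_{B_{R+C}}^2\ge c_R$.

If a bond $[i,i+e_k]$ is not contained in $U_r$, then $|i|\ge r-2$ and $\phi=\theta/2\pi$ at both of its ends. On such a bond $\beta_k(i)=i^\perp\cdot e_k/(2\pi|i|^2)+O(|i|^{-2})$. Comparing the sum over these bonds with an integral, we find
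\[
\pi\log R+2\pi^2\kappa\le2\pi^2\|\beta\|^2_{B_{R+C}}\le\gamma(r)+\pi\log\frac{R+C}r+\frac{C_0}r
\]
with a universal constant $C_0$. We let $R\to\infty$ and then $r\to\infty$.
\end{proof}

\subsection{Proof of the upper bound}
Fix $\mu=\sum_hd_h\delta_{x_h}\in X_M(\Omega)$. The doubled displacement will be the sum of three terms: the explicit dislocations, a smooth function, and an integer-valued function that places the faults.

\subsubsection*{The dislocations}
On $\Z^2$ let $p^*=-1$ at the points $(k,0)$, $k\ge1$, and $p^*=0$ elsewhere. The field $\beta^*+p^*e_2$ has zero curl, so it equals $D\Theta$ for some $\Theta\colon\Z^2\to\R$. Choose $z_h^\e\in\e\Z^2$ with $x_h\in z_h^\e+[0,\e)\times(0,\e]$, and set
\[
\Theta_\e(i):=\sum_hd_h\Theta\Big(\frac{i-z_h^\e}\e\Big)\,,\qquad\mu_\e:=\sum_hd_h\delta_{z_h^\e+\frac\e2(e_1+e_2)}\,.
\]
Then $\mu_\e\fto\mu$. Moreover, $p^*((i-z_h^\e)/\e)=-1$ exactly when the half-open bond $(i,i+\e e_2]$ meets $\Pi^+(x_h)$.

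\subsubsection*{The faults}
Let $y\in\partial\Omega$. Since $\Omega$ is simply connected, $x-y$ has a continuous argument $\theta_y(x)$ for $x\in\Omega$. The function
\[
n_y:=\frac1{2\pi}\big(\theta(\cdot-y)-\theta_y\big)\ \text{ in }\Omega\,,\qquad n_y:=0\ \text{ outside }\Omega
\]
is integer-valued. On the bonds contained in $\Omega$ we have $D_1n_y=0$, while $D_2n_y(i)$ equals $-1$ if $(i,i+\e e_2]$ meets $\Pi^+(y)$ and equals $0$ otherwise.

For a finite list $Y$ of boundary points, with repetitions allowed, put $n_Y:=\sum_{y\in Y}n_y$. Let $S_Y$ be the set of points that lie on an odd number of the half-lines $\Pi^+(x_1),\dots,\Pi^+(x_M)$ and $\Pi^+(y)$, $y\in Y$. We call $Y$ \emph{admissible} if $S_Y\setminus\Omega$ is finite. In that case $S_Y$ is a finite union of bounded horizontal segments.

\begin{proposition}\label{prop:recovery}
Let $g\in C_c^\infty(\R^2)$, let $Y$ be admissible, and define
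\begin{equation}\label{def:recovery}
u_\e:=\tfrac12\big(\Theta_\e+g+n_Y\big)\quad\text{on }\e\Z^2\,.
\end{equation}
Then $\mu_{2u_\e}=\mu_\e$ for small $\e$, and for $\tau=0,1$
\[
\limsup_{\e\to0}\e N_\e^\tau(u_\e,\Omega)\le\H^1(S_Y)\,,\qquad\limsup_{\e\to0}\big(E_\e(u_\e,\Omega)-M\pi|\log\e|\big)\le M\gamma+W(g)\,.
\]
\end{proposition}

\begin{proof}
\step{1}{Strain and slip}
Let $\beta_\e:=\sum_hd_h\beta^*((\cdot-z_h^\e)/\e)+Dg$. On each bond all terms but at most one are $O(\e)$, so by~\eqref{eq:beta*} the components of $\beta_\e$ are bounded by $\frac14+C\e<\frac12$. As $D(2u_\e)-\beta_\e$ is integer-valued, we get $D^e(2u_\e)=\beta_\e$ everywhere, and hence $\mu_{2u_\e}=\mu_\e$. On the horizontal bonds in $\Omega$ this integer part vanishes, so $\beta_\e$ is the strain of $u_\e$ in $\Omega$.

The slip of a vertical bond in $\Omega$ has the parity of the number of the above half-lines that meet $(i,i+\e e_2]$. It can therefore be odd only if $(i,i+\e e_2]$ meets $S_Y$, which happens for at most $\H^1(S_Y)/\e+C$ bonds. Every faulted long bond contains a bond with odd slip, and every vertical bond lies in just one long bond of each class. This proves the bound on $N_\e^\tau$.

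\step{2}{Energy estimate}
In $B_\sigma(x_h)$ we have $\beta_\e=d_h\beta^*((\cdot-z_h^\e)/\e)+O(\e)$, uniformly for small $\sigma$. Since $|\beta^*(i)|\le C/(1+|i|)$, expanding the square and using Proposition~\ref{prop:core} gives
\begin{equation}\label{eq:ub-core}
E_\e(u_\e,B_\sigma(x_h))\le2\pi^2\|\beta^*\|^2_{B_{\sigma/\e+2}}+C\sigma\le\pi\log\frac\sigma\e+2\pi^2\kappa+C\sigma+o(1)\,.
\end{equation}
On the remaining bonds in $\Omega$, \eqref{eq:beta*} gives $\beta_\e=\e(\xi+\nabla g)+O(\e^2/\sigma^2)$. Up to $o(1)$, their energy is a Riemann sum for $2\pi^2\int_{\Omega^\sigma}|\xi+\nabla g|^2\dx$. We add the contributions, use $2\pi^2\kappa\le\gamma$, and let $\e\to0$ and then $\sigma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $S$ be a finite union of segments that realises~\eqref{eq:L}. Each $x_h$ is an endpoint of exactly one of them. Let $Y$ list the remaining endpoints, all of which lie on $\partial\Omega$. A horizontal segment $(y,y']$ with left end $y$ is the symmetric difference of $\Pi^+(y)$ and $\Pi^+(y')$. Hence $S_Y=S$ up to finitely many points, so $Y$ is admissible and $\H^1(S_Y)=\LL(\mu,\Omega)$. Proposition~\ref{prop:recovery}, Lemma~\ref{lem:count}, and~\eqref{eq:split} give
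\[
\limsup_{\e\to0}\Big(\F_\e(\mu_\e)-\frac{M\pi}4|\log\e|\Big)\le\frac M4\gamma+\frac14W(g)+\alpha\LL(\mu,\Omega)
\]
for every $g\in C_c^\infty(\R^2)$. Since $\mu_\e$ does not depend on $g$, we conclude by~\eqref{eq:infW}.
\end{proof}

\begin{remark}
By~\eqref{eq:ub-core}, Proposition~\ref{prop:recovery} holds with $2\pi^2\kappa$ in place of $\gamma$. Together with Theorem~\ref{thm:screw}(b) and~\eqref{eq:infW} this forces $\gamma\le2\pi^2\kappa$. Thus $\gamma=\pi(\gamma_{\mathrm E}+\frac32\log2)$, the constant familiar from the lattice Coulomb gas~\cite{JKKN}.
\end{remark}

\section{$\Gamma$-limit in terms of the fields}\label{sec:fields}

\subsection{Statement of the result}
This section is not needed for Theorem~\ref{thm:main}. We view $\mathbb S^1$ as a subset of $\mathbb C$, with imaginary unit $\iota$, and write $j(v):=\frac12(v_1\nabla v_2-v_2\nabla v_1)$. For $\mu\in X_M(\Omega)$ let $\D(\mu)$ be the set of pairs $(w^0,w^1)$ of maps in $SBV(\Omega;\mathbb S^1)$ such that
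\begin{itemize}
\item the jump sets $S_{w^\tau}$ have finite length, and their normal is $\pm e_2$ at $\H^1$-almost every point;
\item $(w^0)^2=(w^1)^2=:v\in W^{1,1}(\Omega)\cap H^1_\loc(\Omega\setminus\supp\mu)$ and $\curl j(v)=\pi\mu$.
\end{itemize}
For such a pair put
\begin{gather*}
\WW(v):=\lim_{\sigma\to0}\Big(\frac12\int_{\Omega^\sigma}|\nabla v|^2\dx-M\pi|\log\sigma|\Big)\,,\\
F(w^0,w^1):=\frac M4\gamma+\frac14\WW(v)+\frac\alpha2\big(\H^1(S_{w^0})+\H^1(S_{w^1})\big)\,.
\end{gather*}
The field $j(v)/\pi-\xi$ is curl-free, so it equals $\nabla g$ for some $g\in W^{1,1}_\loc(\Omega)$. Then $v\exp(-2\pi\iota(\vartheta+g))$ has zero gradient. After adding a constant to $g$ we have
\begin{equation}\label{eq:v}
v=\exp\big(2\pi\iota(\vartheta+g)\big)\,,\qquad\WW(v)=W(g)\in\R\cup\{+\infty\}\,.
\end{equation}

We write $u_\e\to(w^0,w^1)$ if, for all $k,\tau\in\{0,1\}$, the piecewise constant interpolation of $\exp(2\pi\iota u_\e)$ on $2\e\Z^2+\e(k,\tau)$ converges to $w^\tau$ in $L^1(\Omega)$. Together with Theorem~\ref{thm:main}(i), the next statement gives~\cite[Theorem 6.1]{BCGO}.

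\begin{theorem}\label{thm:fields}
Let $\mu\in X_M(\Omega)$.
\begin{enumerate}[label=(\roman*)]
\item (Compactness) If~\eqref{eq:hyp} holds, then $u_\e\to(w^0,w^1)\in\D(\mu)$ along a subsequence.
\item (Lower bound) If $\mu_{2u_\e}\to\mu$ in $\D'(\Omega)$ and $u_\e\to(w^0,w^1)\in\D(\mu)$, then $\liminf_\e\big(F_\e(u_\e)-\frac{M\pi}4|\log\e|\big)\ge F(w^0,w^1)$.
\item (Upper bound) For every $(w^0,w^1)\in\D(\mu)$ there are $u_\e\to(w^0,w^1)$ with $\mu_{2u_\e}\fto\mu$ and $\limsup_\e\big(F_\e(u_\e)-\frac{M\pi}4|\log\e|\big)\le F(w^0,w^1)$.
\end{enumerate}
\end{theorem}

\subsection{Proof of the compactness and the lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:fields}(i) and (ii)]
In (ii) we pass to a subsequence realising the lower limit, so we may assume~\eqref{eq:hyp} in both cases. Let $Z$ be given by Lemma~\ref{lem:Z}. By~\eqref{eq:bounds} we may also assume that the piecewise constant interpolations of $\beta_\e/\e$ converge weakly in $L^2_\loc(\Omega\setminus\supp\mu)$ to some $\bar\beta$.

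\step{1}{Local form of the limit}
Let $K\subset\subset\Omega\setminus Z$ be an open coordinate rectangle of width $\ell$. For small $\e$, the slip near $K$ depends only on the row. Hence $2u_\e=\eta_\e+n_\e$ there, where $n_\e$ is an integer-valued function of the row, $D\eta_\e=\beta_\e$, and the mean of $\eta_\e$ lies in $[0,1]$. The piecewise affine interpolations of $\eta_\e$ are bounded in $H^1(K)$. Along a subsequence they converge in $L^2(K)$ to some $\eta\in H^1(K)$ with $\nabla\eta=\bar\beta$, and so do the interpolations on the four sublattices.

Now $\exp(2\pi\iota u_\e)=(-1)^{n_\e}\exp(\pi\iota\eta_\e)$. Each sign change of $(-1)^{n_\e}$ between consecutive rows of class $\tau$ in $K$ produces at least $\ell/\e-1$ faulted long bonds. By~\eqref{eq:bounds} the number of sign changes is bounded. So along a subsequence the signs on these rows converge to a step function $\chi^\tau$ of the height, and the number of jumps does not increase in the limit. On $K$ we obtain the limits $w^\tau=\chi^\tau\exp(\pi\iota\eta)$, with
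\begin{equation}\label{eq:jump}
\H^1(S_{w^\tau}\cap K)\le\liminf_{\e\to0}\e N_\e^\tau(u_\e,K)\,.
\end{equation}

\step{2}{Global estimates}
A diagonal argument gives $u_\e\to(w^0,w^1)$. The limits have a common square $v$, with $|\nabla v|=2|\nabla w^\tau|=2\pi|\bar\beta|$ and $j(v)=\pi\bar\beta$ in $\Omega\setminus Z$. By uniqueness of the limit, \eqref{eq:jump} holds for every $K$ as above. Sum it over the Whitney squares of $\Omega\setminus Z$, in a dyadic grid that avoids the countably many heights of the jumps. This gives
\[
\H^1(S_{w^\tau})\le\liminf_{\e\to0}\e N_\e^\tau(u_\e,\Omega)<+\infty\,.
\]
Moreover, by~\eqref{eq:lb-local} and weak lower semicontinuity,
\[
M\gamma+\frac12\int_{\Omega^\sigma}|\nabla v|^2\dx-M\pi|\log\sigma|\le\liminf_{\e\to0}\big(E_\e(u_\e,\Omega)-M\pi|\log\e|\big)\le C\,.
\]
With~\eqref{eq:split} and~\eqref{eq:bounds}, these two estimates give (ii) as $\sigma\to0$.

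\step{3}{The limit belongs to $\D(\mu)$}
The last estimate and H\"older's inequality on dyadic annuli show that $\bar\beta\in L^1(\Omega)$. Relatively closed $\H^1$-null sets are removable for bounded $BV$ functions. Hence $w^\tau\in SBV(\Omega)$ and $v\in W^{1,1}(\Omega)\cap H^1_\loc(\Omega\setminus\supp\mu)$.

Let $\zeta\in C_c^\infty(\Omega)$ be constant near each $x_h$. Near $\supp\nabla\zeta$, the difference $D^e(2u_\e)-\beta_\e$ is bounded and vanishes on all but a bounded number of bonds, by~\eqref{eq:bounds}. Apply~\eqref{eq:parts} to $D^e(2u_\e)$ and to the values of $\zeta$ at the centres of the cells. In the limit we get $\langle\mu,\zeta\rangle=-\int_\Omega\bar\beta\cdot(\nabla\zeta)^\perp\dx$. As $\bar\beta\in L^1(\Omega)$, this extends to all test functions by approximation with bounded gradients. Thus $\curl j(v)=\pi\mu$.
\end{proof}

\subsection{Proof of the upper bound}
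\begin{proof}[Proof of Theorem~\ref{thm:fields}(iii)]
For admissible $Y$ put $w_{g,Y}:=\exp(\pi\iota(\vartheta+g+n_Y))$. This map changes sign across $S_Y$ and has no other jumps.

\step{1}{Finitely many faults}
Suppose that $w^\tau=\pm w_{g,Y^\tau}$ with $g\in C_c^\infty(\R^2)$ and $Y^0,Y^1$ admissible. By~\eqref{eq:beta*}, the increments of $\Theta-\frac1{2\pi}\theta(\cdot-\frac12(e_1+e_2))$ are $O(|i|^{-2})$ on all bonds. So this function has a limit at infinity, which we normalise to zero. Then $\Theta_\e-\vartheta\to0$ locally uniformly away from the closures of the half-lines $\Pi^+(x_h)$.

Let $u_\e^\tau$ be given by~\eqref{def:recovery} with $Y=Y^\tau$, adding $\frac12$ in the case of the minus sign. Set $u_\e:=u_\e^\tau$ on the rows of class $\tau$. Then $u_\e\to(w^0,w^1)$. Since $2(u_\e^1-u_\e^0)$ is integer-valued, $u_\e$ has the same dislocation measure and the same strain in $\Omega$ as both $u_\e^\tau$. Given the strain, whether a long bond is faulted depends only on the values at its ends. Hence $N_\e^\tau(u_\e,\Omega)=N_\e^\tau(u_\e^\tau,\Omega)$, and the claim follows from Proposition~\ref{prop:recovery} and Lemma~\ref{lem:count}.

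\step{2}{The general case}
Let $g$ be as in~\eqref{eq:v}, let $w$ be either of $w^0,w^1$, and fix an admissible list $Y_0$. The quotient $w/w_{g,Y_0}$ lies in $SBV(\Omega;\{\pm1\})$ and has only horizontal jumps. Its distributional derivative in direction $e_1$ vanishes, so it is locally a step function of the height. Its jump set is therefore a locally finite union of chords $L_1,L_2,\dots$ of finite total length.

Append the endpoints of $L_1,\dots,L_k$ to $Y_0$ to get an admissible list $Y_k$. Then $w/w_{g,Y_k}$ jumps only on $\bigcup_{l>k}L_l$. In particular it is constant on any given connected open set $\Omega'\subset\subset\Omega$ once $k$ is large. With suitable signs we thus have
\[
\pm w_{g,Y_k}\to w\ \text{ in }L^1(\Omega)\,,\qquad\H^1(S_{Y_k})\le\H^1(S_w)+\sum_{l>k}\H^1(L_l)\,.
\]
Finally approximate $g$ by functions in $C_c^\infty(\R^2)$. If $W(g)<+\infty$ we do so in $H^1(\Omega)$, which by~\eqref{eq:W} is possible and makes the values of $W$ converge. Otherwise there is no energy bound to prove, and convergence almost everywhere suffices. Step 1 and a diagonal argument complete the proof.
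\end{proof}

\begin{thebibliography}{99}

\bibitem{ACP} R. Alicandro, M. Cicalese, M. Ponsiglione. Variational equivalence between Ginzburg--Landau, $XY$ spin systems and screw dislocations energies. \emph{Indiana Univ. Math. J.} 60 (2011), 171--208.

\bibitem{ADGP14} R. Alicandro, L. De Luca, A. Garroni, M. Ponsiglione. Metastability and dynamics of discrete topological singularities in two dimensions: a $\Gamma$-convergence approach. \emph{Arch. Ration. Mech. Anal.} 214 (2014), 269--330.

\bibitem{ADGP17} R. Alicandro, L. De Luca, A. Garroni, M. Ponsiglione. Minimising movements for the motion of discrete screw dislocations along glide directions. arXiv:1703.04485.

\bibitem{AO} M. P. Ariza, M. Ortiz. Discrete crystal elasticity and discrete dislocations in crystals. \emph{Arch. Ration. Mech. Anal.} 178 (2005), 149--226.

\bibitem{BCGO} A. Bach, M. Cicalese, A. Garroni, G. Orlando. Stacking faults in the limit of a discrete model for partial edge dislocations. arXiv:2407.03975; accepted in \emph{Arch. Ration. Mech. Anal.} Theorem numbers refer to the arXiv version.

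\bibitem{BCDP} R. Badal, M. Cicalese, L. De Luca, M. Ponsiglione. $\Gamma$-convergence analysis of a generalized $XY$ model: fractional vortices and string defects. \emph{Comm. Math. Phys.} 358 (2018), 705--739.

\bibitem{BBH} F. Bethuel, H. Brezis, F. H\'elein. \emph{Ginzburg--Landau Vortices}. Birkh\"auser, 1994.

\bibitem{DL} M. Deza, M. Laurent. \emph{Geometry of Cuts and Metrics}. Springer, 1997.

\bibitem{FU} Y. Fukai, K. Uchiyama. Potential kernel for two-dimensional random walk. \emph{Ann. Probab.} 24 (1996), 1979--1992.

\bibitem{GP} A. Garroni, M. A. Palladino. Non-local phase transition models for partial singularities. arXiv:2611.14478.

\bibitem{GPS} A. Garroni, M. Petrache, E. Spadaro. Clearing-out of dipoles for minimisers of 2-dimensional discrete energies with topological singularities. arXiv:2408.02136.

\bibitem{GMM} M. Goldman, B. Merlet, V. Millot. A Ginzburg--Landau model with topologically induced free discontinuities. \emph{Ann. Inst. Fourier} 70 (2020), 2583--2675.

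\bibitem{Hudson} T. Hudson. Upscaling a model for the thermally-driven motion of screw dislocations. arXiv:1509.08898.

\bibitem{JKKN} J. V. Jos\'e, L. P. Kadanoff, S. Kirkpatrick, D. R. Nelson. Renormalization, vortices, and symmetry-breaking perturbations in the two-dimensional planar model. \emph{Phys. Rev. B} 16 (1977), 1217--1241.

\bibitem{LL} G. F. Lawler, V. Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{P07} M. Ponsiglione. Elastic energy stored in a crystal induced by screw dislocations: from discrete to continuous. \emph{SIAM J. Math. Anal.} 39 (2007), 449--469.

\end{thebibliography}

\end{document}
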